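\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inner}[2]{\langle}{\rangle}{#1,#2}

\title{Tight Bounds on Expert Queries for Reinforcement Learning\\ with Linear Value Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how many actions of an expert a learner must see in order to match the expert using polynomially many samples, when the expert's value function is linear in $d$ known features. Earlier work gave an upper bound of $O(d\log(B/\eps))$ queries and a lower bound of $\tilde\Omega(\sqrt d)$, and left the gap open. The threshold is shown to be $d$, including the leading constant: for every fixed $\gamma>0$, polynomially many samples suffice with $(1+\gamma)d$ queries, while exponentially many are needed with $(1-\gamma)d$. The order $d$ remains necessary when the expert is optimal. If the action-value function is linear instead and the transitions are stochastic, the number of queries must grow linearly with the horizon.
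\end{abstract}

\section{Introduction}
Linear value approximation is a basic tool for reinforcement learning in large state spaces. Given a Markov decision process (MDP) with horizon $H$ and $A$ actions, and a feature map $\varphi$ into $\R^d$, one hopes to find a good policy from a number of samples that does not depend on the number of states.

Linearity of the optimal value function is not enough for this purpose. Weisz, Amortila and Szepesv\'ari~\cite{WAS} proved an exponential lower bound for a linear optimal action-value function and exponentially many actions. For a linear optimal state-value function, the TensorPlan algorithm~\cite{TP} is polynomial when $A$ is constant, but Weisz, Szepesv\'ari and Gy\"orgy~\cite{WSG} showed that $2^{\Omega(\min\{d^{1/4},H^{1/2}\})}$ samples are needed once $A\geq\min\{d^{1/4},H^{1/2}\}$.

One remedy, familiar from interactive imitation learning~\cite{RGB}, is to let the learner ask an \emph{expert} what to do. In this paper we study the model of Amortila, Jiang, Madeka and Foster~\cite{AJMF}. The expert is a deterministic policy $\pi^\circ$, not necessarily optimal, whose value function satisfies
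\begin{equation}\label{eqn:linear}
v^\circ(s)=\inner{\varphi(s)}{\theta^\circ},\qquad \norm{\varphi(s)}\leq1,\quad \norm{\theta^\circ}\leq B,
\end{equation}
for an unknown $\theta^\circ$. A query at a state $s$ returns $\pi^\circ(s)$. The learner also samples transitions and rewards, and may reset to the state it has just left. It must return a policy $\hat\pi$ with
\begin{equation}\label{eqn:goal}
v^{\hat\pi}(s_1)\geq v^\circ(s_1)-\eps
\end{equation}
at the start state $s_1$. The question is how few queries make this possible with polynomially many samples.

The \textsc{Delphi} algorithm of~\cite{AJMF} makes $O(d\log(B/\eps))$ queries. The same paper proves a lower bound of $\tilde\Omega(\sqrt d)$ and poses closing the gap as an open problem~\cite[Section~4]{AJMF}. The square root arises because the hard instance, adapted from~\cite{WSG}, hides $p$ bits behind values that decay geometrically and are quadratic in those bits, so that $d\approx p^2$. A linear lower bound was obtained there only under a different assumption, that the expert's \emph{policy} is linear.

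Less is known when the action-value function $q^\circ$ is linear in place of $v^\circ$. \textsc{Delphi} extends to this case for deterministic transitions, with a number of queries that is still independent of $H$~\cite[Section~3.2]{AJMF}. For stochastic transitions, Viano et al.~\cite{Viano} recently showed that realizability of $q^\circ$ allows statistically efficient interactive imitation, even without observing rewards. This does not say whether rewards and resets can remove the dependence on $H$.

\subsection{Our Results}
Our first result closes the gap and identifies the leading constant.

\begin{theorem}[Informal version of Theorems~\ref{thm:upper} and~\ref{thm:sharp}]
Fix $\gamma\in(0,1)$. Under~\eqref{eqn:linear}, fewer than $(1+\gamma)d$ queries and polynomially many samples suffice to achieve~\eqref{eqn:goal}. With at most $(1-\gamma)d$ queries, achieving~\eqref{eqn:goal} for $\eps=\gamma/8$ can require $e^{\Omega(\gamma^2d)}$ samples, even in a deterministic MDP with $H=d$, $A=d+1$ and $B=O(\gamma^{-1/2})$.
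\end{theorem}

The instance behind this lower bound has a suboptimal expert. An optimal expert could be more informative, since all Bellman inequalities then hold. Our second result shows that it saves at most a constant factor.

\begin{theorem}[Informal version of Theorem~\ref{thm:optimal}]
There is a constant $c>0$ such that, even for an optimal expert and deterministic transitions, a learner with at most $cd$ queries needs $e^{\Omega(d)}$ samples. Here $\eps$ and $B$ are constants, $A\leq d$ and $H=O(d^4)$.
\end{theorem}

We do not determine the best value of $c$. Our last result separates linear state values from linear action values.

\begin{theorem}[Informal version of Theorem~\ref{thm:q}]
There are constants $c,C>0$ such that the following holds for $H\geq Cd$ and $d\geq C\log H$. If $q^\circ$ is linear and the transitions are stochastic, a learner with at most $cH$ queries needs $e^{\Omega(d/\log H)}$ samples, even with two actions and constant $\eps$ and $B$.
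\end{theorem}

Since $H$ may be any power of $d$, the horizon-free guarantee of \textsc{Delphi} has no analogue in this setting. In all three lower bounds the total reward of an episode lies in $[0,1]$, and the learner may know the transitions and sample at any state.

\subsection{Technique Overview}

\paragraph{Upper Bound.}
We use the guess-and-check scheme of~\cite{TP,AJMF} with different tolerances. The expert is consulted when every action has a Bellman residual below $-\tau$, and the resulting linear constraint is stored with a much finer accuracy $\eta$. We count queries with the usual determinant potential~\cite{APS,RVR}. Up to polynomial factors, each query multiplies the determinant by $\eta^{-2}$, and the determinant is at most $\eta^{-2d}$. Taking $\eta$ to be a high power of the other parameters makes those factors negligible, which removes the logarithm and gives the constant $1$.

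\paragraph{Lower Bound.}
As in~\cite{WAS,WSG}, linearity is maintained by paying special rewards on a rare set of exceptional state--action pairs. We compare the true MDP with a reference MDP that omits these rewards. It then suffices to show that the expert's answers do not lead the learner to an exceptional pair.

For the sharp threshold, the secret is a sparse subset of $[d]$. The learner discards coordinates one at a time, and the value is proportional to the number of secret coordinates that remain. Each answer of the expert rules out just one coordinate. No geometric decay of values is involved.

For an optimal expert, every action must have a nonnegative loss that is affine in $\theta^\circ$. We place the parameter at a random vertex of a deformed cube, a device going back to Klee and Minty~\cite{KM}. The vertices solve an absolute value equation $|y|=\mathbf 1+Wy$, as in~\cite{MM}, so the nonnegative quantities $|y_i|\pm y_i$ are affine on them. For a suitable random $W$, every state offers $\Omega(d)$ such losses, each of which shrinks the dependence of the value on $y$, in the manner of the relaxation method~\cite{MS}. Whichever actions are chosen, this dependence is exponentially small by the time a reward is paid.

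For action values, the expert looks for hidden members of a spherical code in a stream of random offers. A threshold cancels the contribution of every wrong offer, and a ReLU of the total score gives the exceptional reward. In, Li, Tai and Wu~\cite{ILTW} use this combination of a code, a ReLU and a baseline instance in their lower bound for active regression. Here we must also keep the expert from revealing the score, which we do by spreading the final payment over many steps.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$. The norm $\norm{\cdot}$ is Euclidean, and $e_i$ is the $i$-th standard basis vector.

\paragraph{MDPs and learners.}
States are arranged in at most $H$ layers, and rewards lie in $[0,1]$. An episode begins at $s_1$ and ends at a terminal state whose value and features are zero. We write $r(s,a)$ for the mean reward and assume $B\geq1$.

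A \emph{sample} is one draw of the reward and next state at a pair $(s,a)$. As in~\cite{AJMF}, the returned policy may draw samples in order to choose its actions, but may not query the expert. A \emph{$(Q,N)$-learner} makes at most $Q$ queries and draws at most $N$ samples, whatever answers it receives. The count $N$ includes one episode of the returned policy. A learner is \emph{$\eps$-successful} on a family of instances if, on each of them, it achieves~\eqref{eqn:goal} with probability at least $1/2$.

Our algorithm samples and queries only at the current state, using resets. In the lower bounds, the learner knows all states, features and transitions, and may sample or query anywhere.

\paragraph{Tail bounds.}
If $X$ is binomial or hypergeometric, then~\cite{Hoeffding}
\begin{equation}\label{eqn:chernoff}
\Pr[X\leq 2\mu/3]\leq e^{-\mu/18}\ \text{ if }\E X\geq\mu,\qquad
\Pr[X\geq2\mu]\leq e^{-\mu/3}\ \text{ if }\E X\leq\mu.
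\end{equation}
The average of $n$ i.i.d.\ vectors of norm at most $3$ is within distance $t$ of its mean except with probability $2e^{-cnt^2}$, where $c>0$ is absolute~\cite{Pinelis}.

\section{Upper Bound}

For a pair $(s,a)$ with random next state $s'$, define the Bellman residual
\[
D_{s,a}(\theta)=r(s,a)+\inner{\E\varphi(s')-\varphi(s)}{\theta}.
\]
By~\eqref{eqn:linear}, $D_{s,\pi^\circ(s)}(\theta^\circ)=0$ at every state. Given $\gamma,\eps,\delta\in(0,1)$, set
\begin{gather*}
\tau=\frac{\eps}{4H},\qquad K=\frac{320d^2B^2}{\tau^2},\qquad \eta=\frac{\tau}{8\sqrt d\,K^{1/(2\gamma)}},\qquad \rho=\frac{\eps}{8BH},\\
T=\lceil(1+\gamma)d\rceil\leq2d,\qquad m=\Big\lceil\frac1\rho\ln\frac{4d}\delta\Big\rceil,\qquad \beta=\frac{1}{HA}\min\Big\{\rho,\frac{\delta}{4dm}\Big\}.
\end{gather*}
Let $\hat D_{s,a}$ be the empirical version of $D_{s,a}$ from $n$ fresh samples. It is affine, with gradient of norm at most $2$. We call it \emph{accurate} if it is within $\eta$ of $D_{s,a}$ on the ball $\{\norm\theta\leq B\}$. By the vector tail bound, some $n=O(B^2\eta^{-2}\ln(2/\beta))$ makes it accurate with probability at least $1-\beta$.

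At a state $s$, the policy $\pi_\theta$ forms $\hat D_{s,a}$ for every $a$ and plays a maximizer of $\hat D_{s,a}(\theta)$. It \emph{flags} $s$ if the maximum is below $-\tau$.

\begin{algorithm}[ht]
\caption{Learning with Fewer than $(1+\gamma)d$ Queries}\label{alg:main}
\begin{algorithmic}[1]
\STATE $\Theta\gets\{\theta:\norm\theta\leq B\}$
\FOR{$t=1,\dots,T$}
\STATE Choose $\theta_t\in\Theta$ maximizing $\inner{\varphi(s_1)}{\theta}$; fail if $\Theta$ is empty
\STATE Run $\pi_{\theta_t}$ for $m$ episodes, stopping at the first flagged state $s$
\STATE If no state was flagged, return $\pi_{\theta_t}$; otherwise, if $t=T$, fail
\STATE Query $a=\pi^\circ(s)$ and set $\Theta\gets\{\theta\in\Theta:|\hat D_{s,a}(\theta)|\leq\eta\}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The number of rounds is controlled by the following lemma, which is proved in Appendix~\ref{sec:upper_appendix}.

\begin{lemma}\label{lem:det}
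With the parameters above, there are no vectors $g_1,x_1,\dots,g_T,x_T\in\R^d$ such that, for all $t$ and all $j<t$,
\[
\norm{g_t}\leq2,\qquad\norm{x_t}\leq2B,\qquad|\inner{g_j}{x_t}|\leq2\eta,\qquad|\inner{g_t}{x_t}|\geq\tau/2.
\]
\end{lemma}

\begin{theorem}\label{thm:upper}
Under~\eqref{eqn:linear}, Algorithm~\ref{alg:main} achieves~\eqref{eqn:goal} with probability at least $1-\delta$. It makes fewer than $(1+\gamma)d$ queries and draws $A\,(2dHB/\eps)^{O(1/\gamma)}\ln^2(2A/\delta)$ samples.
\end{theorem}

\begin{proof}
There are at most $T-1<(1+\gamma)d$ queries and at most $(Tm+1)H(An+1)$ samples. With probability at least $1-\delta$, both of the following hold:
\begin{itemize}
\item[(i)] all of the at most $TmHA$ estimates formed during learning are accurate;
\item[(ii)] in every round in which an episode of $\pi_{\theta_t}$ has probability more than $\rho$ of flagging a state, some state is flagged.
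\end{itemize}
Indeed, the failure probabilities are at most $TmHA\beta\leq\delta/2$ and $Te^{-\rho m}\leq\delta/2$. Assume (i) and (ii). By (i), $\theta^\circ$ is never removed from $\Theta$, so $\inner{\varphi(s_1)}{\theta_t}\geq v^\circ(s_1)$ in every round.

Suppose that all $T$ rounds flag a state. Let $\hat D_t$ be the estimate for the expert's action at the state flagged in round $t$, let $g_t$ be its gradient, and put $x_t=\theta_t-\theta^\circ$. For $j<t$, both $|\hat D_j(\theta_t)|$ and $|\hat D_j(\theta^\circ)|$ are at most $\eta$. On the other hand, $\hat D_t(\theta_t)<-\tau$, so $|\inner{g_t}{x_t}|\geq\tau-\eta\geq\tau/2$. This contradicts Lemma~\ref{lem:det}. Hence the algorithm returns some $\pi_\theta$ with $\theta=\theta_t$.

Along an episode $(s_h,a_h)$ of this policy, the residuals telescope:
\[
v^{\pi_\theta}(s_1)=\inner{\varphi(s_1)}{\theta}+\E\sum_hD_{s_h,a_h}(\theta).
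\]
Every term is at least $-2B$. If the episode has no flag and only accurate estimates, every term is at least $-\tau-\eta\geq-2\tau$. By (ii), this happens with probability at least $1-\rho-HA\beta\geq1-2\rho$. Therefore
\[
v^{\pi_\theta}(s_1)\geq v^\circ(s_1)-2H\tau-4BH\rho=v^\circ(s_1)-\eps.\qedhere
\]
\end{proof}

\section{Lower Bound}

\paragraph{Basic Setup.}
Each construction consists of a random instance, namely an MDP $M_z$ with an expert, and a fixed \emph{reference MDP} $M_0$. They share their states, features and transitions, and the total reward of every episode lies in $[0,1]$. The instance has a set of \emph{exceptional} state--action pairs. At every other pair, the reward distributions of $M_z$ and $M_0$ are within total variation distance $\beta$. Let $v_0^*$ be the optimal value of $M_0$ at $s_1$.

In the \emph{reference run}, the learner and then one episode of its returned policy are executed with samples from $M_0$, while queries are answered by the expert of $M_z$. Thus the reference run sees the instance only through the expert.

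\begin{lemma}\label{lem:reference}
Suppose that every instance has $v^\circ(s_1)\geq v_0^*+2\eps$. Suppose also that the reference run of a $(Q,N)$-learner samples an exceptional pair with probability at most $\xi$. If the learner is $\eps$-successful, then $\xi+N\beta\geq\eps/2$.
\end{lemma}

The proof is a coupling argument and is given in Appendix~\ref{sec:lower_appendix}.

\subsection{The Sharp Threshold}

\begin{theorem}\label{thm:sharp}
Let $\gamma\in(0,1)$ and $d\geq8/\gamma$. There is a family of deterministic MDPs satisfying~\eqref{eqn:linear}, with $H=d$, $A=d+1$ and $B=\sqrt{8/\gamma}$, on which every $(\gamma/8)$-successful $(Q,N)$-learner with $Q\leq(1-\gamma)d$ has
\[
N\geq\frac{\gamma}{32}\,e^{\gamma^2d/192}.
\]
\end{theorem}

\begin{proof}
Let $k=\lceil\gamma d/8\rceil\leq\gamma d/4$ and $u=\lfloor(1-\gamma/4)k\rfloor$. The secret $z$ is a uniformly random $k$-element subset of $[d]$. The states are the sets $U\subseteq[d]$, with $s_1=[d]$ and with $\emptyset$ terminal. The actions are $0,1,\dots,d$.
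\begin{itemize}
\item If $|U|>u$, an action $i\in U$ leads to $U\setminus\{i\}$ with no reward. Any other action stops the episode. Stopping is exceptional and pays $|U|/k$ if $U\subseteq z$, and pays nothing otherwise. The expert removes the least element of $U\setminus z$, and stops if there is none.
\item If $1\leq|U|\leq u$, every action leads to $U\setminus\{\min U\}$. Action $1$ pays $1/k$ and the others pay nothing. The expert plays $1$ if $\min U\in z$, and $0$ otherwise.
\end{itemize}
Induction on $|U|$ gives $v^\circ(U)=|U\cap z|/k$. So~\eqref{eqn:linear} holds with $\varphi(U)=\mathbf 1_U/\sqrt d$ and $\theta^\circ=\sqrt d\,\mathbf 1_z/k$, and $v^\circ(s_1)=1$. In $M_0$, stopping never pays. Thus $\beta=0$ and $v_0^*=u/k\leq1-\gamma/4$.

A query can be answered by a sequence of tests ``is $i\in z$?'', at most one of which is negative. Reveal these tests to the learner. The reference run then tests at most
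\[
n=\lfloor(1-\gamma)d\rfloor+k\leq(1-3\gamma/4)d
\]
distinct coordinates. List the coordinates in the order in which they are first tested, followed by the untested ones. By symmetry, the positions of the elements of $z$ in this list form a uniformly random $k$-element set. The number of them in the last $d-n$ positions is hypergeometric with mean at least $3\gamma k/4$. By~\eqref{eqn:chernoff}, except with probability $e^{-\gamma k/24}$, the tests never find more than $(1-\gamma/2)k$ elements of $z$.

Consider a sample at a state $U$ with $|U|>u$, drawn at a time when at most this many elements have been found. Either $U$ contains a coordinate known to be outside $z$, or it contains more than $\gamma k/4$ untested coordinates. Given the past, the remaining elements of $z$ form a uniformly random subset, of size at most $k$, of at least $3\gamma d/4\geq3k$ untested coordinates. Hence $U\subseteq z$ has conditional probability at most $3^{-\gamma k/4}$. We may therefore take
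\[
\xi=e^{-\gamma k/24}+N3^{-\gamma k/4}\leq2Ne^{-\gamma^2d/192},
\]
and Lemma~\ref{lem:reference} with $\eps=\gamma/8$ completes the proof.
\end{proof}

\subsection{Optimal Experts}

The construction rests on the following matrix, whose existence is proved in Appendix~\ref{sec:lower_appendix}.

\begin{lemma}\label{lem:matrix}
There is a constant $c_0\in(0,1/16)$ such that the following holds for all sufficiently large $p$, with $k=\lfloor c_0p\rfloor$ and $\tau=1/(64p^{3/2})$. There is a $p\times p$ matrix $W$ with entries $\pm1/(16p^{3/2})$ such that, for every $w\in\R^p$, at least $k$ indices $i$ satisfy
\begin{equation}\label{eqn:menu}
|w_i|+(Ww)_i\geq\tau\norm w.
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:optimal}
There is a constant $c>0$ such that the following holds for all sufficiently large $d$. There is a family of MDPs with deterministic transitions and optimal experts satisfying~\eqref{eqn:linear}, with $H=O(d^4)$, $A\leq d$ and $B=3$, on which every $(1/6)$-successful $(Q,N)$-learner with $Q\leq cd$ has $N\geq e^{cd}$.
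\end{theorem}

\begin{proof}
Let $p=d-1$, and take $k,\tau,W$ from Lemma~\ref{lem:matrix}. Write $W_i$ for the $i$-th row of $W$.

\paragraph{The parameter.}
Let $z$ be uniform on $\{\pm1\}^p$. Each row of $W$ has $\ell_1$-norm at most $1/16$. By the contraction principle in $\ell_\infty$, there is a unique $y\in\R^p$ with
\[
z_iy_i=1+(Wy)_i\qquad\text{for all }i,
\]
and it satisfies $\norm y_\infty\leq16/15$ and $z_iy_i>0$. For $\sigma\in\{\pm1\}$, put $n_{i,\sigma}=W_i-\sigma e_i$. Then $\norm{n_{i,\sigma}}\leq2$, and the \emph{loss}
\begin{equation}\label{eqn:loss}
\ell_{i,\sigma}=1+\inner{n_{i,\sigma}}{y}=(z_i-\sigma)y_i
\end{equation}
is zero if $\sigma=z_i$ and lies in $(0,3)$ otherwise.

\paragraph{States and transitions.}
Set $\rho=\sqrt{1-\tau^2/4}$ and $T=\lceil8p/\tau^2\rceil$, so that $\rho^T\leq e^{-p}$. Let $\kappa_t=\kappa_0\rho^t$, where $\kappa_0$ is chosen to make $\sum_{t<T}\kappa_t=1/3$. Then
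\[
\kappa_0=\frac{1-\rho}{3(1-\rho^T)}\leq\frac{\tau^2}6.
\]
The nonterminal states form a $k$-ary tree of depth $T$ rooted at $s_1$. Each state $s$ carries a vector $w_s$, with $w_{s_1}=0$. At a state $s$ of depth $t<T$, let $I_s$ consist of the first $k$ indices satisfying~\eqref{eqn:menu} for $w=w_s$. For $i\in I_s$, choose a sign $\sigma_{s,i}$ with $-\sigma_{s,i}(w_s)_i=|(w_s)_i|$. The action associated with $i$ pays nothing and leads to a child $s'$ with
\[
w_{s'}=w_s-\kappa_t\,n_{i,\sigma_{s,i}}.
\]
None of this depends on $z$.

We claim that $\norm{w_s}\leq4\kappa_t/\tau$ at depth $t$. This holds at the root. By~\eqref{eqn:menu} and the choice of sign, $\inner{w_s}{n_{i,\sigma_{s,i}}}\geq\tau\norm{w_s}$, and hence
\[
\norm{w_{s'}}^2\leq\norm{w_s}^2-2\kappa_t\tau\norm{w_s}+4\kappa_t^2.
\]
The right-hand side is convex in $\norm{w_s}$. At both endpoints of $[0,4\kappa_t/\tau]$ it is at most $16\kappa_t^2/\tau^2-4\kappa_t^2=(4\kappa_{t+1}/\tau)^2$, which proves the claim. In particular,
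\begin{equation}\label{eqn:decay}
\sqrt p\,\norm{w_s}\leq\rho^t/2.
\end{equation}

\paragraph{Rewards and values.}
For a state of depth $t$, define
\[
V(s)=c_t+\inner{w_s}{y},\qquad c_t=1-\sum_{j<t}\kappa_j.
\]
By~\eqref{eqn:loss}, $V(s')=V(s)-\kappa_t\ell_{i,\sigma_{s,i}}$. Since $V(s_1)=1$ and $\sum_t\kappa_t=1/3$, all values $V(s)$ lie in $[0,1]$.

At a leaf, every action ends the episode and pays a Bernoulli reward with mean $V(s)$. Every other state has one additional action, which stops the episode. Stopping is exceptional and pays $V(s)$ if $\sigma_{s,i}\neq z_i$ for all $i\in I_s$, and pays nothing otherwise. The expert plays the least $i\in I_s$ with $\sigma_{s,i}=z_i$, and stops if there is none.

By backward induction, no action at $s$ has optimal action value above $V(s)$, and the expert's action attains $V(s)$. So the expert is optimal and $v^\circ=V$. In view of~\eqref{eqn:decay}, condition~\eqref{eqn:linear} holds with
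\[
\varphi(s)=\tfrac12(c_t,\sqrt p\,w_s),\qquad\theta^\circ=2(1,y/\sqrt p),\qquad B=3.
\]

\paragraph{The reference run.}
In $M_0$, stopping pays nothing and leaves pay a Bernoulli reward with mean $2/3$. Thus $v_0^*=2/3$. At a leaf, \eqref{eqn:decay} gives $|V(s)-2/3|\leq e^{-p}$, so we may take $\beta=e^{-p}$.

A query at a nonleaf state $s$ can be answered by reading the bits $z_i$, $i\in I_s$, in order until one agrees with $\sigma_{s,i}$. Reveal these bits to the learner. Each newly read bit agrees with conditional probability $1/2$, and each query contains at most one agreement. Suppose that $Q\leq k/8$. If more than $k/2$ bits are read, then at most $k/8$ of the first $\lceil k/2\rceil$ agree. By~\eqref{eqn:chernoff} with $\mu=k/4$, this has probability at most $e^{-k/72}$.

As long as at most $k/2$ bits have been read, every set $I_s$ contains at least $k/2$ unread indices. A sample is then exceptional with conditional probability at most $2^{-k/2}$. Lemma~\ref{lem:reference} gives
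\[
\frac1{12}\leq e^{-k/72}+N2^{-k/2}+Ne^{-p}\leq3Ne^{-k/72}.
\]
Since $k=\Omega(d)$, $H=T+1=O(d^4)$ and $A=k+1$, the theorem follows.
\end{proof}

\subsection{Linear Action Values}

We now replace~\eqref{eqn:linear} by
\begin{equation}\label{eqn:qlinear}
q^\circ(s,a)=\inner{\varphi(s,a)}{\theta^\circ},\qquad\norm{\varphi(s,a)}\leq1,\quad\norm{\theta^\circ}\leq B.
\end{equation}
We need a bound on guessing from equality tests, proved in Appendix~\ref{sec:lower_appendix}.

\begin{lemma}\label{lem:tests}
Let $L\geq2^{17}$ and let $z$ be uniform on $[L]^m$. An algorithm makes at most $mL/1024$ adaptive tests ``is $z_j=\ell$?''. Along the way it names at most $N$ partial maps from $[m]$ to $[L]$, and receives no feedback on them. The probability that some named map agrees with $z$ in more than $m/4$ places is at most $e^{-m/96}+N2^{-m}$.
\end{lemma}

\begin{theorem}\label{thm:q}
Let $m\geq1$ and $L\geq2^{17}$ be integers. There is a family of MDPs satisfying~\eqref{eqn:qlinear}, with $d=m\lceil16\ln L\rceil+1$, $H=(m+1)L+1$, $A=2$ and $B=3$, on which every $0.01$-successful $(Q,N)$-learner with $Q\leq mL/1024$ has $N\geq e^{m/768}/600$.
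\end{theorem}

For prescribed $d$ and $H$, take $m=\lfloor(d-1)/\lceil16\ln H\rceil\rfloor$ and $L=\lfloor(H-1)/(m+1)\rfloor$, and pad the dimension and horizon. This gives the statement in the introduction.

\begin{proof}
Let $b=\lceil16\ln L\rceil$. Two random vectors in $\{\pm b^{-1/2}\}^b$ have inner product above $1/2$ with probability at most $e^{-b/8}\leq L^{-2}$. So there are unit vectors $u_1,\dots,u_L$ in this set with pairwise inner products at most $1/2$. Let $z$ be uniform on $[L]^m$.

\paragraph{Selection stage.}
After a dummy first step come $m$ blocks of $L$ steps each. At each step an \emph{offer} $\ell\in[L]$ is drawn uniformly, and the two actions accept or reject it. Only the first acceptance in a block counts. The state records the time, the current offer, and the partial map $x$ that sends each block to its accepted offer. In block $j$, the expert accepts exactly when $x_j$ is undefined and $\ell=z_j$. Define
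\[
V_0(x)=\frac12+\frac1{6m}\sum_{j:\,x_j\text{ defined}}\Big(\inner{u_{x_j}}{u_{z_j}}-\frac12\Big)\in\Big[\frac14,\frac7{12}\Big].
\]
A correct acceptance adds $1/(12m)$, and an incorrect one adds at most zero. Put $\lambda=25/48$. Then $V_0(x)>\lambda$ requires more than $m/4$ correct acceptances.

\paragraph{Payment stage.}
For $t\in[L]$, let $V_t=(1-t/L)V_0(x)+(t/L)\lambda$ and
\[
\alpha_{x,t}=(1-V_{t-1}/V_t)_+\leq2/L.
\]
The numbers $\alpha_{x,t}$ are rational. Fix a multiple $K$ of $mL$ such that $K\alpha_{x,t}$ is an integer for all $x,t,z$.

The last $L$ steps have states $(x,t,\omega)$, where the label $\omega\in[K]$ is drawn uniformly on entering step $t$. The two actions are to quit, which ends the episode with no further reward, and to continue. Continuing at step $L$ pays $\lambda$ and ends the episode. In addition, the transition that enters step $t$ pays
\[
(V_{t-1}-V_t)_+=(V_0(x)-\lambda)_+/L.
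\]
A pair is exceptional if this payment is positive. There are no other rewards.

For each $(x,t)$, the instance includes an independent uniformly random permutation of $[K]$, which gives each label a \emph{rank}. The expert quits exactly when the rank of $\omega$ is at most $K\alpha_{x,t}$.

\paragraph{Values.}
We claim that continuing at step $t$ has action value $V_t$. This is true for $t=L$. If it is true for $t$, then the action that enters step $t$ has value
\[
(V_{t-1}-V_t)_++(1-\alpha_{x,t})V_t=V_{t-1},
\]
which proves the claim and shows that the last selection action has value $V_0(x)$. An earlier action that results in the map $x$ therefore has value $V_0(x)+\nu/(12m)$, where $\nu$ is the expected number of later acceptances by the expert. Every future offer is correct with probability $1/L$, so $\nu$ does not depend on $z$.

Hence every action value has the form $a_0+\frac{a_1}{6m}\sum_j\inner{u_{x_j}}{u_{z_j}}$, with $a_0,a_1\in[0,1]$ independent of the instance and with $u_{x_j}=0$ when $x_j$ is undefined. This gives~\eqref{eqn:qlinear} with
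\[
\varphi=\frac12\Big(a_0,\frac{a_1(u_{x_1},\dots,u_{x_m})}{6\sqrt m}\Big),\qquad
\theta^\circ=2\Big(1,\frac{(u_{z_1},\dots,u_{z_m})}{\sqrt m}\Big).
\]
The MDP $M_0$ omits the exceptional payments, so $\beta=0$ and $v_0^*=\lambda$. On the other hand,
\[
v^\circ(s_1)\geq\frac12+\frac{1-e^{-1}}{12}>\lambda+0.02.
\]

\paragraph{The reference run.}
A query in the selection stage is at most one equality test. Call a payment state \emph{live} if its rank is at most $2K/L$. At every other payment state the expert continues, whatever $z$ is. Given the past, a newly queried payment state is live with probability at most $(2K/L)/(K-Q)\leq4/L$. By~\eqref{eqn:chernoff}, fewer than $m/128$ distinct live states are queried, except with probability $e^{-m/768}$.

For each string in $\{0,1\}^{\lfloor m/128\rfloor}$, consider the run in which successive new live queries are answered from that string, and arbitrarily once it is exhausted. Such a run depends on $z$ only through equality tests. By Lemma~\ref{lem:tests}, it samples an exceptional pair with probability at most $e^{-m/96}+N2^{-m}$. If the reference run queries fewer than $m/128$ live states, it coincides with one of these runs. We may therefore take
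\[
\xi=e^{-m/768}+2^{m/128}\big(e^{-m/96}+N2^{-m}\big)\leq3Ne^{-m/768},
\]
and Lemma~\ref{lem:reference} gives the result.
\end{proof}

\appendix

\section{Missing Proofs for the Upper Bound}\label{sec:upper_appendix}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Suppose that such vectors exist, and let $G_t=I+(B/\eta)^2\sum_{j<t}g_jg_j^\top$. For $t\leq T\leq2d$,
\[
x_t^\top G_tx_t\leq4B^2+4(t-1)B^2\leq8dB^2.
\]
By the Cauchy--Schwarz inequality, $g_t^\top G_t^{-1}g_t\geq\inner{g_t}{x_t}^2/(x_t^\top G_tx_t)\geq\tau^2/(32dB^2)$. Hence
\[
\frac{\det G_{t+1}}{\det G_t}=1+\frac{B^2}{\eta^2}\,g_t^\top G_t^{-1}g_t\geq X,\qquad\text{where }X=\frac{\tau^2}{32d\eta^2}=2K^{1/\gamma}.
\]
Every eigenvalue of $G_{T+1}$ is at most $1+8dB^2/\eta^2\leq10dB^2/\eta^2=KX$. Since $K<X^\gamma$, we obtain
\[
X^T\leq\det G_{T+1}\leq(KX)^d<X^{(1+\gamma)d}.
\]
This is impossible because $X>1$ and $T\geq(1+\gamma)d$.
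\end{proof}

\section{Missing Proofs for the Lower Bound}\label{sec:lower_appendix}

We first justify the comparison with the reference MDP.

\begin{proof}[Proof of Lemma~\ref{lem:reference}]
Couple the true run and the reference run step by step. While they agree, give them the same internal randomness and transitions, and couple their rewards maximally. The event $F$ that they ever differ has probability at most $\xi+N\beta$.

Let $\mathcal G$ be generated by the instance and the learning phases of both runs. Let $R$ and $R_0$ be the total rewards of their final episodes. Then $R\leq R_0+\mathbf 1_F$. Moreover, $\E[R_0\mid\mathcal G]\leq v_0^*$, since no policy does better in $M_0$, whatever side information it has. Thus
\[
v^{\hat\pi}(s_1)=\E[R\mid\mathcal G]\leq v_0^*+\Pr[F\mid\mathcal G].
\]
So~\eqref{eqn:goal} implies $\Pr[F\mid\mathcal G]\geq\eps$. By Markov's inequality, this has probability at most $(\xi+N\beta)/\eps$, which must be at least $1/2$.
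\end{proof}

Next we construct the matrix that deforms the cube.

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Let $\Gamma$ be a $p\times p$ matrix of independent random signs. For a fixed unit vector $v$, the variable $(\Gamma v)_i$ is symmetric, with second moment $1$ and fourth moment at most $3$. The Paley--Zygmund inequality gives $\Pr[(\Gamma v)_i\geq1/2]\geq3/32$.

Consider the halfspaces $\{g:\inner gv\geq1/2\}$, where $v$ is a unit vector with at most $k$ nonzero entries. By Sauer's lemma, they cut out at most
\[
S=\binom pk\Big(\frac{ep}{k+1}\Big)^{k+1}=e^{O(c_0\ln(1/c_0))p}
\]
subsets of any $p$ points. The Vapnik--Chervonenkis inequality~\cite[Theorem~12.5]{DGL} states that the empirical frequencies of all these sets, over $p$ i.i.d.\ points, are within $t$ of their probabilities except with probability $8Se^{-pt^2/32}$. Take $t=1/32$ and $c_0$ small. We obtain a matrix $\Gamma$ such that, for every such $v$, at least $p/16\geq k$ indices satisfy $(\Gamma v)_i\geq1/2$.

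Put $W=\Gamma/(16p^{3/2})$. It suffices to verify~\eqref{eqn:menu} when $\norm w=1$, in which case $|(Ww)_i|\leq1/(16p)$ for all $i$. Let $J=\{i:|w_i|\geq1/(8p)\}$. Every $i\in J$ satisfies~\eqref{eqn:menu}, so we are done if $|J|\geq k$.

Otherwise, let $v$ be the restriction of $w$ to $J$. Then $\norm{w-v}_1\leq1/8$ and $\norm v\geq7/8$. For at least $k$ indices $i$,
\[
(\Gamma w)_i\geq\frac{\norm v}2-\norm{w-v}_1\geq\frac7{16}-\frac18>\frac14,
\]
and hence $(Ww)_i\geq\tau$.
\end{proof}

It remains to prove the bound on equality tests.

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Call $j$ \emph{exposed} once a test on $z_j$ has succeeded or at least $L/2$ tests have been made on it. Given the past, the unexposed coordinates are independent, and each is uniform on a set of more than $L/2$ values.

A test on an unexposed coordinate therefore succeeds with probability at most $2/L$. The number of such successes is dominated by a binomial variable with mean at most $m/512$. By~\eqref{eqn:chernoff} with $\mu=m/32$, it is less than $m/16$ except with probability $e^{-m/96}$. At most $m/512$ coordinates receive $L/2$ tests. Outside the event just bounded, at most $m/8$ coordinates are ever exposed.

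Suppose that a map is named while at most $m/8$ coordinates are exposed. To agree with $z$ in more than $m/4$ places, it must be correct on at least $m/8$ unexposed coordinates. This has conditional probability at most $2^m(2/L)^{m/8}\leq2^{-m}$. A union bound over the $N$ maps finishes the proof.
\end{proof}

\end{document}
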